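# A SHARP LAW FOR THE LOSS OF NON-GAUSSIANITY OF PHOTON-SUBTRACTED THERMAL STATES AND OTHER STATES WITH LOG-CONCAVE PHOTON NUMBER DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

**Annotation**

Multiphoton-subtracted thermal states belong to the wide class of Fock-diagonal states with a log-concave photon number distribution. We prove that, throughout this class, optical loss with transmission $\eta$ multiplies the relative entropy of non-Gaussianity by at most $[\eta(1+\mu)/(1+\eta\mu)]^2$, where $\mu$ is the mean photon number. This coefficient is optimal, and it is smaller than the square of the optimal coefficient for general states. For a thermal reservoir we obtain the exact decay exponent, with a coefficient within a factor $(1+1/\mu)^2$ of the optimum. A sharp inequality between the entropic and the kurtosis-based measures follows.

## 1. Introduction

Some tasks of continuous-variable quantum information, such as the distillation of Gaussian entanglement, cannot be performed with Gaussian operations alone [1]. Non-Gaussianity is therefore a resource, and its standard measure is the relative entropy to the closest Gaussian state [2,3].

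Damping destroys this resource. The decay was computed numerically for photon-added thermal states [4] and for multiphoton-subtracted thermal states (MPSTSs) [5]. Avosopiants et al. [6] mapped the non-Gaussianity of MPSTSs over the two parameters of their compound-Poisson distribution and observed its loss experimentally. They found an analytic law for the quadrature kurtosis, but treated the relative entropy numerically.

The best general decay bound follows from the minimum output entropy theorem of De Palma, Trevisan and Giovannetti [7]. Related sharp logarithmic Sobolev inequalities and multimode extensions are given in [8–10]. This bound cannot be improved for general states, yet it gives MPSTSs only about one half of their true asymptotic decay exponent in a vacuum reservoir, and one quarter in a thermal one.

Classical inequalities are known to improve under shape constraints. Fathi, Indrei and Ledoux [11] showed this for the Gaussian logarithmic Sobolev inequality. Decay towards the Poisson law under thinning, the classical counterpart of optical loss, was studied in [12,13] and improved under ultra-log-concavity in [14,15]. MPSTSs are not ultra-log-concave, and their reference distribution is geometric. Here we find the optimal inequality for the geometric reference.

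In Sec. 2 we describe the states and the damping. In Sec. 3 we introduce the measures and state the decay law, which is proved in Sec. 4. Its consequences are discussed in Sec. 5.

## 2. Multi-photon subtracted thermal states and log-concave states

We identify a Fock-diagonal state with its photon number distribution $p=(p_n)_{n\ge0}$, of mean $\mu$. The thermal state with this mean is

$$\tau_n=(1-z)z^n,\qquad z=z(\mu)=\frac{\mu}{1+\mu}.$$

An MPSTS has the distribution [6]

$$P_{\mu,a}(n)=\frac{\Gamma(a+n)}{\Gamma(a)\,n!}\,\frac{(\mu/a)^n}{(1+\mu/a)^{n+a}},\qquad g^{(2)}=1+\frac1a. \tag{1}$$

Ideal subtraction of $M$ photons gives $a=M+1$. We allow any real $a\ge1$.

We call a state *log-concave* if $p_j^{k-i}\ge p_i^{k-j}p_k^{j-i}$ for all $i<j<k$. Equivalently, its support is an interval on which $p_{n+1}/p_n$ does not increase. The class contains all MPSTSs, Fock states and phase-averaged coherent states. It is closed under photon subtraction and addition.

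The phase-insensitive Gaussian channel $\mathcal N_{\eta,N}$, with gain $\eta>0$ and noise $N\ge\max(0,\eta-1)$, transforms the generating function $G(x)=\sum p_nx^n$ as

$$G(1-s)\mapsto\frac1{1+Ns}\,G\Big(1-\frac{\eta s}{1+Ns}\Big). \tag{2}$$

Thermal states remain thermal, and the output mean is $\mu'=\eta\mu+N$. Damping for a time $t$ in a reservoir with mean photon number $\mu_R$ has $\eta=e^{-\gamma t}$ and $N=\mu_R(1-\eta)$. Optical loss is the case $N=0$.

We need two standard properties of log-concave states.

**(A)** *For all $k$, $\sum_n\binom nkp_n\le\mu^k$.* The set where $p_n>\tau_n$ is an interval and the means agree. Hence every convex function has a mean under $p$ no larger than under $\tau$ [16]. In particular, log-concave distributions with bounded means have uniformly exponential tails. Their mean and entropy are then continuous under pointwise convergence.

**(B)** *The channels (2) preserve log-concavity.* Each of them is a loss followed by an amplifier $\mathcal N_{1+N,N}$. The amplifier acts as a binomial convolution with a geometric sequence, and binomial convolution preserves log-concavity [17].

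The output of a loss is, up to a geometric factor, $v_k=\sum_n\binom nku_n$ with $u_n=(1-\eta)^np_n$. Fix $k\ge1$. The sequence $T_j=\sum_{n\ge j}\binom{n-j+k}{k}u_n$ is a convolution of log-concave sequences and so is log-concave. We have $v_{k-1}=T_{k-1}-T_k$, $v_k=T_k$ and $v_{k+1}=\sum_{j>k}T_j$. Bounding the last sum by a geometric series of ratio $T_k/T_{k-1}$ gives $v_{k-1}v_{k+1}\le v_k^2$.

## 3. Measures of non-Gaussianity and their decay

The relative entropy measure of a Fock-diagonal state is [2,3]

$$\delta_{RE}(p)=S(\mu)+\sum_np_n\ln p_n=\sum_n\tau_n\Phi(p_n/\tau_n), \tag{3}$$

where $S(\mu)=(1+\mu)\ln(1+\mu)-\mu\ln\mu$ and $\Phi(x)=x\ln x-x+1\ge0$. By data processing, it does not increase under the channels (2). The excess kurtosis of a quadrature and the corresponding measure of [6] are

$$\beta_2=6\Big(\frac{\mu}{2\mu+1}\Big)^2\big(g^{(2)}-2\big),\qquad\delta_K=\tfrac23|\beta_2|. \tag{4}$$

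By [7], an input of entropy $S(\nu)$ has output entropy at least $S(\eta\nu+N)$. For damping, the resulting bound on the decay ratio is

$$\delta_{RE}(\mathcal N_{\eta,N}\,p)\le\frac{\eta\ln(1+1/\mu')}{\ln(1+1/\mu)}\,\delta_{RE}(p). \tag{5}$$

To state our result, put

$$\kappa=\frac{\eta^2\mu(1+\mu)}{\mu'(1+\mu')}.$$

**Theorem 1.** *Let $p$ be log-concave with mean $\mu>0$. Under optical loss,*

$$\delta_{RE}(\mathcal N_{\eta,0}\,p)\le\Big[\frac{\eta(1+\mu)}{1+\eta\mu}\Big]^2\delta_{RE}(p)=\kappa^2\,\delta_{RE}(p). \tag{6}$$

*For every channel (2),*

$$\delta_{RE}(\mathcal N_{\eta,N}\,p)\le\Big(1+\frac{\min(\eta,N)}{\eta\mu}\Big)^2\kappa^2\,\delta_{RE}(p). \tag{7}$$

*For any given $\mu,\eta,N$, no coefficient smaller than $\kappa^2$ is valid for all log-concave states of mean $\mu$.*

The theorem rests on an inequality for the dissipation rate. Put $r_n=p_{n+1}/(zp_n)$ and $L_n=\ln r_n$. Then

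$$\sum_n(n+1)p_nr_n=\sum_n(n+1)p_n=1+\mu \tag{8}$$

whenever $p_0>0$, and we define

$$J(p)=\sum_n(n+1)p_{n+1}L_n=z\sum_n(n+1)p_n\Phi(r_n)\ge0.$$

We set $J=\infty$ if $p_0=0$, and $J=0$ for the vacuum.

**Theorem 2.** *Every log-concave distribution satisfies*

$$(1+\mu)J(p)\ge2\,\delta_{RE}(p). \tag{9}$$

## 4. Proof of the decay law

We study a minimizer of the deficit in (9), following the strategy of Rothaus [18], used for the quantum attenuator in [19]. The main difficulty is that the minimization is constrained to log-concave sequences. Below, $\delta=\delta_{RE}$.

**Step 1. A minimizer.** Suppose that (9) fails. Then for some $\varepsilon>0$ the functional

$$F(p)=(1+\mu)J(p)-2\delta(p)+\varepsilon\mu$$

takes a negative value on the log-concave class. Since $F\ge\varepsilon\mu-2S(\mu)$, a minimizing sequence has bounded means. By (A), a subsequence converges pointwise to a log-concave distribution, together with $\mu$ and $\delta$. The functional $J$ is lower semicontinuous by Fatou's lemma. So a minimizer $p$ exists, with $F(p)<0$. It is not thermal, $\mu>0$, and $p_0>0$.

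Its support is infinite. Otherwise, let $n_*\ge1$ be the last point of the support, put a small mass $t$ at $n_*+1$ and renormalize. This preserves log-concavity and changes $F$ by

$$[(1+\mu)(n_*+1)-2]\,t\ln t+O(t)<0.$$

Hence all $p_n$ are positive. Put $\phi_n=\ln(p_n/\tau_n)$, so that $L_n=\phi_{n+1}-\phi_n$. Put also $b_n=L_{n-1}-L_n\ge0$ for $n\ge1$, and $b_0=0$.

**Step 2. The constraint is inactive.** Consider variations $p_n\to p_ne^{th_n}/Z_t$, where $h$ has bounded increments and $Z_t$ normalizes. The tails of $p$ are exponential and $r_n\le r_0$, so we may differentiate term by term. The result is $dF/dt|_{t=0}=\sum_np_nh_nR_n$, with

$$R_n=(1+\mu)nL_{n-1}-\mu(n+1)(r_n-1)-2\phi_n+Bn+C,\qquad B=J+\varepsilon>0. \tag{10}$$

The first term is absent for $n=0$, and $C$ is fixed by $\sum p_nR_n=0$. To check (10), note that the derivative of $F$ in $p_n$ at fixed $\mu$ is $(1+\mu)n(L_{n-1}+1)-\mu(n+1)r_n-2\phi_n-2$. The derivative in the explicit variable $\mu$ is $J-1+\varepsilon$.

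Take $h_n=-(n-k)_+$ and write $\Lambda_k=-\sum_n(n-k)_+p_nR_n$. This variation preserves log-concavity for $t\ge0$. It also does so for small $t<0$ if $k\le0$ or $b_k>0$. Thus $\Lambda_k\ge0$, with equality in the latter two cases. Moreover,

$$\Lambda_{k-1}-2\Lambda_k+\Lambda_{k+1}=-p_kR_k\qquad(k\ge0). \tag{11}$$

Suppose that $\Lambda_k>0$ on a nonempty maximal interval $i<k<j$, where $0\le i$ and $j\le\infty$. There $b_k=0$, so $L_n$ is constant for $i\le n<j$. By (10), $R_n$ coincides with an affine function $\ell(n)$ for $i<n<j$. Since $L$ is nonincreasing, $R_i\ge\ell(i)$, and $R_j\ge\ell(j)$ if $j$ is finite. Equation (11) gives $R_i<0$, so $\ell(i)<0$.

- If $j<\infty$, then likewise $\ell(j)<0$. Hence $R_k<0$ for $i<k<j$, and $\Lambda$ is convex on $[i,j]$. It vanishes at both ends, so it cannot be positive inside.
- If $j=\infty$, then $\ell$ cannot be eventually positive, because $\Lambda_k>0$ for all large $k$. Hence $\ell<0$ on $[i,\infty)$. This gives $\Lambda_i>0$, whereas $\Lambda_i=0$.

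Therefore $\Lambda\equiv0$ and $R\equiv0$. With $E(y)=e^y-1-y$, the equation $R_{n+1}=R_n$ reads

$$\mu(n+2)(r_n-r_{n+1})=(1+\mu)nb_n+L_n+\mu E(L_n)-B\qquad(n\ge0). \tag{12}$$

**Step 3. The sequence $L$ is convex.** Subtracting consecutive equations (12) gives, for $n\ge1$,

$$(n+2)(r_n-r_{n+1})=n(r_{n-1}-r_n)+2b_n+\frac{n-1}{z}(b_n-b_{n-1}). \tag{13}$$

If $b_n=0$ for one $n\ge1$, then (13) forces its neighbours to vanish as well, and $p$ would be thermal. So $b_n>0$ for all $n\ge1$.

Substituting $r_{n+1}=r_ne^{-b_{n+1}}$ and $r_{n-1}=r_ne^{b_n}$ turns (13) into

$$(n+2)r_n\big(e^{-b_n}-e^{-b_{n+1}}\big)=\frac{n-1}{z}(b_n-b_{n-1})+r_nb_n\sigma_n, \tag{14}$$

$$\sigma_n=n\,\frac{2\cosh b_n-2}{b_n}-2\,\frac{1-e^{-b_n}}{b_n}+\frac2{r_n}.$$

The expression for $\sigma_n$ increases with each of $n$, $b_n$ and $1/r_n$.

Suppose that $n\ge1$ is the first index with $b_{n+1}\ge b_n$. Then (14) gives $\sigma_n\ge0$, and so $\sigma_{n+1}\ge0$. Equation (14) at $n+1$ now gives $b_{n+2}\ge b_{n+1}$. By induction, $b_k$ is nondecreasing for $k\ge n$, and $r_k$ decays at least exponentially. But for $k>n$, equation (13) gives $2b_k\le(k+2)r_k\to0$, which is impossible. Hence

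$$b_1>b_2>b_3>\dots,\qquad\text{and, by (14),}\qquad\sigma_1<0. \tag{15}$$

**Step 4. Contradiction for $\mu\le1$.** With $b=b_1$, the inequality $\sigma_1<0$ means

$$\frac{2b}{r_1}<4-e^b-3e^{-b}=e^{-b}\int_0^b\big[2-2(e^x-1)^2\big]dx\le2be^{-b}.$$

Thus $L_1>b_1$, that is, $L_0>2b_1$.

Now let $q_n=(n+1)p_n/(1+\mu)$. By (8), $q$ is a probability distribution and $\sum q_ne^{L_n}=1$. By (A), $\sum nq_n\le2\mu$. Convexity gives $L_n\ge L_0-nb_1$, so Jensen's inequality yields

$$0\ge\sum_nq_nL_n\ge L_0-2\mu b_1>0,$$

a contradiction.

**Step 5. Contradiction for $\mu>1$.** Let $m=\lfloor\mu\rfloor$ and

$$X_n=(2\mu-n)b_n-L_n-\mu E(L_n),\qquad\lambda_n=\frac{(1+\mu)n}{2\mu-n}.$$

We claim that $L_n>0$ and $X_n<0$ for $1\le n\le m+1$.

For $0\le n\le m$ we have $2\mu-n-1>0$ and $0\le\lambda_n\le n+1$. The last inequality is equivalent to $n\le\mu$. Let

$$X(y)=(2\mu-n-1)(L_n-y)-y-\mu E(y),$$

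so that $X(L_{n+1})=X_{n+1}$. Expanding both sides verifies the identity

$$\begin{aligned}&\mu(n+2)(r_n-e^y)-(1+\mu)nb_n-L_n-\mu E(L_n)\\&\qquad=(1+\lambda_n)X(y)-\lambda_nX_n+\mu(n+1-\lambda_n)\big[E(L_n)-E(y)\big].\end{aligned} \tag{16}$$

Assume that $L_n>0$ and $\lambda_nX_n\le0$. This holds for $n=0$: we have $\lambda_0=0$, and $r_0>1$ by (8) because $r$ is strictly decreasing.

At $y=0$ the right side of (16) is positive. The left side decreases in $y$, and by (12) it equals $-B<0$ at $y=L_{n+1}$. Hence $0<L_{n+1}<L_n$. The last term of (16) is then nonnegative at $y=L_{n+1}$, so $X_{n+1}<0$. This proves the claim by induction.

Put $b=b_{m+1}$ and $A=L_m-b(\mu-m)$, so that $A\ge L_{m+1}>0$. The inequality $X_{m+1}<0$ gives

$$\mu b<A+\mu E(L_{m+1})\le A+\mu E(A)\le\frac{e^{(1+\mu)A}-1}{1+\mu},$$

where the last step compares power series. So there is $\theta\in(0,A)$ with $\mu b=(e^{(1+\mu)\theta}-1)/(1+\mu)$.

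By convexity, $L_n\ge A+b(\mu-n)$ for all $n$. Since $(e^{\theta x}-1)/x$ increases in $x$, we obtain, for either sign of $\mu-n$,

$$r_n>e^\theta\big[1+b(\mu-n)\big]\ge e^\theta\Big[1+\frac{\mu-n}{\mu}\cdot\frac{e^{(n+1)\theta}-1}{n+1}\Big].$$

Multiply by $\mu(n+1)p_ne^{-(n+2)\theta}$ and set $w_n=(1+\mu)np_ne^{-(n+1)\theta}$. The inequality becomes

$$w_{n+1}-w_n>(\mu-n)p_n.$$

Summing over $n\ge0$ gives $0>0$. Theorem 2 is proved.

**Step 6. Optical loss.** With $\eta=e^{-t}$, equation (2) gives $\dot p_n=(n+1)p_{n+1}-np_n$. For $t>0$ the support does not change and $p_0>0$. Property (A) and the bound $p_{n+1}/p_n\le p_1/p_0$ justify termwise differentiation, and

$$\dot\delta=\sum_n\dot p_n\phi_n=-J,\qquad\frac{d}{dt}\ln z=-\frac1{1+\mu},$$

where $\mu$ is the current mean. By (B) and (9), $\delta/z^2$ does not increase. It is continuous at $t=0$, and $z(\eta\mu)/z(\mu)=\kappa$. This proves (6).

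**Step 7. Thermal noise.** Let $N<\eta$. Then $\mathcal N_{\eta,N}$ is the amplifier $\mathcal N_{K,K-1}$, with $K=\eta/(\eta-N)$, followed by the loss $\mathcal N_{\eta-N,0}$. Apply data processing to the first stage and (6) to the second. The coefficient is $[\eta(1+\mu)/(1+\mu')]^2$, which is (7). The case $N=\eta$ follows by continuity.

Let $N>\eta$, and take $K$ large. Apply $\mathcal N_{K,K+\sqrt K}$, then add noise until the total channel is $\mathcal N_{K,KN/\eta}$, and finally apply $\mathcal N_{\eta/K,0}$. The composition is $\mathcal N_{\eta,N}$, and the first stage does not increase $\delta$.

In the second stage the state is $\tilde p=\mathcal N_{K,W}\,p$, with $W\ge K+\sqrt K$ and mean $\tilde\mu=K\mu+W$. It obeys

$$\partial_W\tilde p_n=(n+1)\tilde p_{n+1}-(2n+1)\tilde p_n+n\tilde p_{n-1}.$$

By (2), $\tilde p$ is a convolution with a geometric law. So its consecutive ratios are bounded below as well as above, and we may again differentiate termwise. With $r_n$ and $J$ evaluated at $\tilde p$,

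$$\partial_W\delta=-J-\sum_n(n+1)\tilde p_n(r_n-1-\ln r_n)\le-\Big(1+\frac{\tilde p_0}{\tilde p_1}\Big)J.$$

Here we used $r-1-\ln r\ge\Phi(r)/r_0$ for $0<r\le r_0$, which follows from $r_0\ge1$ by comparing second derivatives. Equation (2), with $y=1-K/(1+W)$ and $yG'(y)/G(y)\le\mu$, gives

$$\frac{\tilde p_1}{\tilde p_0}=\frac W{1+W}+\frac K{(1+W)^2}\frac{G'(y)}{G(y)}\le1+\frac\mu{\sqrt K}.$$

Hence (9) yields $\partial_W\delta\le-(4-o(1))\,\delta/(1+\tilde\mu)$, uniformly in $W$ as $K\to\infty$.

During this stage $\tilde\mu$ grows from $K(1+\mu)+\sqrt K$ to $K\mu'/\eta$. In the limit, the stage therefore contributes the factor $[\eta(1+\mu)/\mu']^4$. By (6), the last stage contributes $z(\mu')^2$. Their product is the coefficient in (7).

**Step 8. Optimality.** For $\epsilon\ge0$ take the log-concave distribution $p^\epsilon_n\propto e^{\vartheta n-\epsilon n^2}$, with $\vartheta=\vartheta(\epsilon)$ chosen to give mean $\mu$. Its derivative at $\epsilon=0$ is $\tau_n$ times a quadratic polynomial, with zero total mass and zero mean. So it equals $-cf^\mu$ for some $c>0$, where $f^\mu=\frac12\partial_\mu^2\tau^\mu$ and the superscript indicates the mean.

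Summing a geometric series gives

$$\sum_n\frac{\tau_n^{\mu+x}\tau_n^{\mu+y}}{\tau_n^\mu}=\Big[1-\frac{xy}{\mu(1+\mu)}\Big]^{-1},\qquad\text{so}\qquad\sum_n\frac{(f_n^\mu)^2}{\tau_n^\mu}=\frac1{\mu^2(1+\mu)^2}.$$

It follows that

$$\delta(p^\epsilon)=\frac{c^2\epsilon^2}{2\mu^2(1+\mu)^2}+o(\epsilon^2),\qquad2-g^{(2)}=\frac{2c\epsilon}{\mu^2}+o(\epsilon). \tag{17}$$

Since $\mathcal N_{\eta,N}\tau^\mu=\tau^{\eta\mu+N}$, we have $\mathcal N_{\eta,N}f^\mu=\eta^2f^{\mu'}$. Fatou's lemma applied to (3) gives

$$\liminf_{\epsilon\to0}\,\epsilon^{-2}\,\delta(\mathcal N_{\eta,N}\,p^\epsilon)\ge\frac{c^2\eta^4}{2\mu'^2(1+\mu')^2}.$$

The ratio of this to the coefficient of $\epsilon^2$ in (17) is $\kappa^2$. Theorem 1 is proved.

## 5. Results and discussion

**Comparison with the general bound.** The function $(1+\mu)\ln(1+1/\mu)$ is decreasing. Hence, for loss with $\eta<1$, the coefficient in (6) is smaller than the square of the coefficient in (5). For example, [6] uses a thermal state of mean 8.86 and losses up to $\gamma t=2.35$. After one ideal subtraction $\mu=17.72$, and at the largest loss (5) gives 0.81 while (6) gives 0.44. For $\mu_R>0$, the coefficient in (7) decays as $e^{-4\gamma t}$, against $e^{-\gamma t}$ in (5).

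Log-concavity cannot be dropped, even for classical states. Take $(1-\epsilon)\tau^\nu+\epsilon\tau^K$ with mean $\mu>\nu$, and let $K\to\infty$. The input and output entropies tend to $S(\nu)$ and $S(\eta\nu+N)$. Letting $\nu\to\mu$ then saturates (5).

**The two measures.** Homodyne data bound $\delta_{RE}$ from below through the negentropy of a full quadrature distribution [20]. Theorem 1 gives a bound that needs only moments.

**Corollary 1.** *Every Fock-diagonal state with $\mu>0$ and $g^{(2)}\le2$, log-concave or not, satisfies*

$$\delta_{RE}\ge z^2\,\Phi\big(g^{(2)}/2\big)\ge\frac{z^2}{8}\big(2-g^{(2)}\big)^2\ge\frac{\delta_K^2}{8}. \tag{18}$$

*The constant $1/8$ in $\delta_{RE}\ge\delta_K^2/8$ is optimal.*

First let $p$ be log-concave, and apply a loss with $\mu'=\eta\mu\to0$. The output probabilities are $p'_n=\eta^nG^{(n)}(1-\eta)/n!$, and $p_n'\le\mu'^n$ by (A). In the last sum of (3), the term $n=2$ is $\mu'^2\Phi(g^{(2)}/2)+o(\mu'^2)$. The other terms add up to $O(\mu'^3)$. Therefore

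$$\lim_{\eta\to0}\frac{\delta_{RE}(\mathcal N_{\eta,0}\,p)}{z(\eta\mu)^2}=\Phi\big(g^{(2)}/2\big), \tag{19}$$

and (6) gives the first inequality in (18).

For a general state, maximize the entropy among distributions with the same mean and no larger second moment. The maximum exists by compactness. The maximizer is log-concave: a violation at $i<j<k$ would let us move mass from $i$ and $k$ to $j$ at fixed mean, raising the entropy and lowering the second moment. Since $\Phi$ decreases on $[0,1]$, the first inequality holds in general.

The other two follow from $\Phi(x)\ge(1-x)^2/2$ on $[0,1]$, from (4), and from $(2\mu+1)^2\ge4\mu(1+\mu)$. Optimality follows from (17) by letting $\epsilon\to0$ and then $\mu\to\infty$.

**Photon-subtracted thermal states.** Let $\psi$ be the digamma function, and put

$$\delta_\infty(a)=1-a+\ln a-\ln\Gamma(a)+(a-1)\psi(a).$$

**Corollary 2.** *For $a\ge1$, the ratio $\delta_{RE}(P_{\mu,a})/z^2$ is nondecreasing in $\mu$, and*

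$$\Phi\Big(\frac{a+1}{2a}\Big)\Big(\frac\mu{1+\mu}\Big)^2\le\delta_{RE}(P_{\mu,a})\le\delta_\infty(a)\Big(\frac\mu{1+\mu}\Big)^2. \tag{20}$$

*Both constants are optimal. In any reservoir and at all times,*

$$\frac{z^2}{8}\Big(1-\frac1a\Big)^2\kappa^2\le\delta_{RE}(\mathcal N_{\eta,N}P_{\mu,a})\le\delta_\infty(a)\,\kappa^2. \tag{21}$$

Loss maps $P_{\mu,a}$ to $P_{\eta\mu,a}$. So monotonicity is (6), and the limit at $\mu\to0$ is (19).

Both $P_{\mu,a}$ and $\tau$ are mixtures of Poisson laws of intensity $\mu x$. In the first case $x$ has a gamma distribution of shape $a$ and unit mean, and in the second it is exponential. The relative entropy of these two laws is $\delta_\infty(a)$, which bounds $\delta_{RE}$ by data processing. As $\mu\to\infty$, the laws of $n/\mu$ converge weakly to those of $x$. Lower semicontinuity then gives $\delta_{RE}\to\delta_\infty(a)$, which proves (20).

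The upper bound in (21) follows from (7) and (20), because the prefactor in (7) is at most $z^{-2}$. By (2), the channel multiplies $2-g^{(2)}$ by $(\eta\mu/\mu')^2$. Applying (18) to the output gives the lower bound.

Thus, for $a>1$, the non-Gaussianity stays within constant factors of $\kappa^2$ during the whole evolution. Its decay exponent is exactly $2\gamma$ for $\mu_R=0$ and $4\gamma$ for $\mu_R>0$.

**Limitations.** We have not proved that the prefactor in (7) can be removed when $N>0$. At short times the bounds from [7] can be stronger for nearly pure states, or for dim states in a warm reservoir. We do not treat the Hilbert–Schmidt and Bures measures.

## 6. Conclusion

The entropic non-Gaussianity of every log-concave state obeys the optimal loss law (6), and the nearly optimal law (7) in a thermal reservoir. For MPSTSs, these laws supply the closed two-sided bounds (20) and (21) for the dependences computed numerically in [5,6]. The inequality $\delta_{RE}\ge\delta_K^2/8$ shows that a negative excess kurtosis certifies an explicit amount of entropic non-Gaussianity for every Fock-diagonal state, without state reconstruction.
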